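\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\X}{\hat{X}}
\newcommand{\x}{\hat{x}}
\newcommand{\Dh}{\hat{D}}
\newcommand{\Bh}{\hat{B}}
\newcommand{\es}{\emptyset}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\tv}[1]{\left\|#1\right\|_{TV}}

\begin{document}
\sloppy

\title{Secure Coordination with a Two-Sided Helper under General Disclosure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study secure source coding with a two-sided helper, against an adversary who sees all messages and a causally disclosed signal. Satpathy and Cuff found the rate-payoff region when Alice's source is disclosed exactly and the payoff ignores the helper's source. We extend their theorem to any disclosure that includes a sufficient statistic of Alice's source for the helper's source, together with arbitrary disclosure of Bob's actions. When only a noisy version of Alice's source is disclosed, this condition is also necessary for their formula to hold for all payoffs. We solve the case of no disclosure as well. Finally, we prove that if either of their two restrictions is dropped outright, then no single-letter characterization with bounded auxiliary alphabets exists. The proof computes a limit of the region exactly and finds infinitely many corners. The same conclusion follows for a rate-distortion problem with two encoders, two decoders and no adversary.
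\end{abstract}

\section{Introduction}

In the causal-disclosure approach to secrecy, a communication system plays a repeated zero-sum game against an eavesdropper who learns about the past. Schieler and Cuff \cite{rdss} solved this game for one transmitter and one receiver. Their theorem allows arbitrary noisy disclosure of both the source and the reconstruction.

Satpathy and Cuff \cite{sc} added a helper whose message is heard by everyone. Two-sided helpers had been studied without secrecy in \cite{kaspi,haim}, and under equivocation in \cite{tand,kc}. The converse in \cite{sc} needs the transmitter's source to be disclosed exactly, and the payoff to be independent of the helper's source. The cases of no disclosure and of a disclosed reconstruction were left open. We know of no later progress on this model.

We first enlarge the solved class. Theorem \ref{pos} allows partial disclosure of the source and any disclosure of the reconstruction. It also identifies exactly which noisy disclosures of the source obey the formula of \cite{sc}. Theorem \ref{none} treats the case of no disclosure.

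The natural goal is a single-letter region for every disclosure and every payoff, as in \cite{rdss}. We prove that there is none. In Theorem \ref{neg}, the optimal rate for a family of sources on fixed alphabets converges to the polygon through the points $(k,1/k)$, $k=1,2,\ldots$. By a theorem of Wilkie \cite{wilkie}, no single-letter formula has such a limit.

The scope of single-letterization is an old question \cite{korner}. Several particular single-letter schemes are known to be suboptimal \cite{shirani}, most recently those of Marton \cite{marton} and Zhang-Berger \cite{zb}. Such results leave room for a better formula. Undecidability gives obstructions for channels with memory \cite{agarwal} and for networks of unbounded size \cite{li2}, and definability over the reals has been considered for entropy regions \cite{gomez}. We are not aware of an earlier result that excludes all single-letter formulas for a fixed memoryless network on fixed alphabets.

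Section II defines the problem, Section III states the results and Section IV discusses them. The proofs occupy Sections V and VI. Section VII removes the adversary and lists what remains open.

\section{Preliminaries and Problem Definition}

\subsection{Notation}

Sources, actions and auxiliary variables have finite alphabets. We write $[n]=\{1,\ldots,n\}$, $[a]_+=\max\{a,0\}$ and $X^n=(X_1,\ldots,X_n)$. A Markov chain is written $X-Y-Z$, independence is written $X\perp Y$, and $\es$ also denotes a constant variable. The total variation distance is $\tv{\cdot}$, the Euclidean norm is $\|\cdot\|$, and $h$ is the binary entropy function. Information is measured in bits unless stated otherwise.

\subsection{Problem-Specific Definitions}

The triples $(X_i,Y_i,D_i)$ are iid with law $P_{XYD}$. Alice observes $X^n$ and Helen observes $Y^n$. Alice and Bob share a uniform key $K\in[2^{nR_0}]$, independent of these triples.

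\begin{definition}
An $(n,R_H,R,R_0)$ code consists of stochastic maps $P_{M_H|Y^n}$ for Helen, $P_{M|X^n,M_H,K}$ for Alice and $P_{\X^n|M_H,M,K}$ for Bob, with $M_H\in[2^{nR_H}]$ and $M\in[2^{nR}]$.
\end{definition}

Bob's actions pass through a memoryless channel $P_{\Dh|\X}$. Eve chooses her action $Z_i$ from $(M_H,M,D^{i-1},\Dh^{i-1})$, with knowledge of the code. The payoff is a real function $\pi(x,y,\x,z)$. We write $\pi(x,\x,z)$ when it does not depend on $y$.

\begin{definition}
The region $\Rcal$ is the closure of the set of tuples $(R_H,R,R_0,\Pi)$ for which some sequence of codes satisfies
\begin{equation}
\liminf_{n\to\infty}\ \min_{\text{Eve}}\ \E\,\frac1n\sum_{i=1}^n\pi(X_i,Y_i,\X_i,Z_i)\ge\Pi .
\end{equation}
\end{definition}

An impossibility result needs a definition of ``single-letter''. We choose a broad one.

\begin{definition}\label{sl}
Consider a class of problems on fixed alphabets. A \emph{single-letter characterization} of the class is a first-order formula over $(\R,+,\cdot,<,\exp)$, with real constants allowed, that describes the region of every problem in the class. Its free variables are the probabilities and payoff values of the problem and the coordinates of the tuple.
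\end{definition}

This covers every expression in the entropies and expectations of finitely many variables whose alphabet sizes are bounded in terms of the given alphabets. It allows any fixed number of source letters, Markov and algebraic constraints, nested unions and intersections, closures and convex hulls. The cardinality bounds matter. Without them, formulas in random variables can encode arithmetic and describe very general capacity regions \cite{li1}.

\section{Main Results}

For a payoff $\pi(x,\x,z)$, let $\s$ be the closure of the set of tuples such that
\begin{align}
R_H&\ge I(Y;W),\label{s1}\\
R&\ge I(X;UV|W),\label{s2}\\
R_0&\ge I(D\Dh;V|UW),\label{s3}\\
\Pi&\le\min_{z(\cdot,\cdot)}\E\,\pi(X,\X,z(U,W)),\label{s4}
\end{align}
for some distribution
\begin{equation}\label{Q}
Q=P_{XYD}\,Q_{W|Y}\,Q_{UV|XW}\,Q_{\X|UVW}\,P_{\Dh|\X}.
\end{equation}
The support lemma \cite{nit} bounds the auxiliary alphabets in the usual way.

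\begin{theorem}\label{pos}
Let the payoff be independent of $y$.
\begin{itemize}
\item[(a)] $\s\subseteq\Rcal$ for all disclosure channels.
\item[(b)] $\Rcal=\s$ for every $P_{\Dh|\X}$, provided $D=(D_x,D_y)$ with
\begin{equation}\label{suff}
Y-X-D_x\quad\text{and}\quad X-D_x-(Y,D_y).
\end{equation}
\item[(c)] If $\Dh=\es$ and $I(Y;D)<I(Y;X)$, then $\Rcal\ne\s$ for some payoff.
\end{itemize}
In particular, when $\Dh=\es$ and $Y-X-D$, we have $\Rcal=\s$ for all payoffs if and only if $I(Y;D)=I(Y;X)$.
\end{theorem}

The main theorem of \cite{sc} is the case of (b) in which $D_x$ contains $X$ and $D_y=\Dh=\es$. Part (a) is asserted there for $\Dh=\es$.

\begin{theorem}\label{none}
Let $D=\Dh=\es$ and let the payoff be independent of $y$. Then $\Rcal$ is the closure of the set of tuples such that
\begin{align*}
R_H&\ge I(Y;W),& R&\ge I(X;\X|W),\\
R_0&\ge0,& \Pi&\le\min_z\E\,\pi(X,\X,z),
\end{align*}
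for some distribution $P_{XY}Q_{W|Y}Q_{\X|XW}$.
\end{theorem}

For the last result, let $F\sim\mathrm{Bern}(p)$ be a flag, and let $B$ and $S$ be uniform on $\{\pm1\}$. All three are independent. Consider
\begin{align*}
\text{Model I:}\quad&X=(F,B),&&Y=B,&&D=F,\\
\text{Model II:}\quad&X=(F,S),&&Y=(B,S),&&D=X.
\end{align*}
The actions are $\x\in\{\pm1\}$ and $z\in\{0,1\}$, and $P_{\Dh|\X}$ is arbitrary. The payoff is
\begin{align}
\pi_p&=-d_p-p^{-2}z(f-p),\label{pip}\\
d_p&=p^{-1}1\{\x\ne b\}+p^{-2}f\,1\{\x=b\}.\label{dp}
\end{align}
Thus Bob should reverse every flagged sign and few others, while Eve tries to locate the flags. Put
\begin{equation}
R^*(p,\kappa)=\inf\{R:(1,R,0,-\kappa)\in\Rcal\}.
\end{equation}

\begin{theorem}\label{neg}
In both models, for every $\kappa\ge1$,
\begin{equation}
\lim_{p\to0}R^*(p,\kappa)=\omega(\kappa)\triangleq\frac{2k+1-\kappa}{k(k+1)},\quad k=\lfloor\kappa\rfloor .
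\end{equation}
\end{theorem}

\begin{corollary}\label{nosl}
Neither of the following classes has a single-letter characterization, even with $\Dh=\es$ and alphabets of size at most four:
\begin{itemize}
\item[(i)] payoffs $\pi(x,\x,z)$, with $D$ a function of $X$;
\item[(ii)] payoffs $\pi(x,y,\x,z)$, with $D=X$.
\end{itemize}
\end{corollary}

\section{Observations}

\subsection{Proof of Corollary \ref{nosl}}

Wilkie \cite{wilkie} proved that every subset of $\R$ definable over $(\R,+,\cdot,<,\exp)$ is a finite union of points and intervals.

Model I lies in class (i) and Model II in class (ii). Their data are rational functions of $p$. Infima and limits are first-order notions, so a characterization of either class would define $R^*$, and hence $\omega$. Now $\omega$ interpolates the strictly convex function $1/\kappa$ linearly between the integers. Therefore $\{\kappa\ge1:\kappa\,\omega(\kappa)=1\}=\{1,2,3,\ldots\}$ would be definable, a contradiction. \hfill$\square$

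\subsection{One Source, Four Disclosures}

Take the source of Model I with $\Dh=\es$. Theorem \ref{pos} gives the region for $D=(F,B)$ and for $D=B$, and Theorem \ref{none} gives it for $D=\es$. The remaining choice, $D=F$, has no formula. The difficulty is due to the helper, since \cite{rdss} covers all four choices without her.

\subsection{Origin of the Corners}

The following special case motivates the converse. Suppose that Helen's message confines $B^n$ to a coset of a binary linear code, and that flag $j$ is served by adding a codeword of weight $c_j$ whose support contains $j$. Reveal the coordinates in random order. With probability $1/c_j$, coordinate $j$ comes first in its support, and it is then undetermined. So the code has dimension at least $\sum_j1/c_j$. This is the argument behind the Caro-Wei bound \cite{alon}. If the integers $c_j$ have mean $\kappa$, the sum is at least $n\omega(\kappa)$.

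A general code is not linear, and it serves about $pn$ flags at once. Our main task is to divide the reversed signs among the individual flags.

\section{Converse}

\subsection{Bounds}

We begin with Theorem \ref{pos}(b), following \cite{sc} with different auxiliary variables. Assume first that $D_y=\es$, so that $Y-X-D$ and $X-D-Y$. Given a code, set
\[
W_i=(M_H,D^{i-1}),\quad U_i=(M,\Dh^{i-1}),\quad V=K .
\]
The chain rule gives
\begin{align}
nR_H&\ge I(Y^nD^n;M_H)\ge\sum_i I(Y_i;W_i),\\
nR_0&\ge I(D^n\Dh^n;K|M_HM)\nonumber\\
&=\sum_i I(D_i\Dh_i;V|U_iW_i).
\end{align}
Since $\Dh^n$ is generated from $(M_H,M,K)$,
\begin{align}
nR&\ge I(X^nD^n;M|M_HK)\nonumber\\
&=I(X^nD^n;MK\Dh^n|M_H)\nonumber\\
&\ge\sum_i I(X_i;U_iV|W_iX^{i-1})\nonumber\\
&\ge\sum_i I(X_i;U_iV|W_i).
\end{align}
The last step uses $I(X_i;X^{i-1}|W_i)=0$. This holds because $X-D-Y$ implies $X^{i-1}-D^{i-1}-(M_H,X_i)$.

Let $T$ be uniform on $[n]$. Put $W=(W_T,T)$ and $U=U_T$, and evaluate the remaining variables at time $T$. Eve's view is then $(U,W)$, so \eqref{s1}--\eqref{s4} hold.

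\subsection{Pruning}

The resulting law $P$ satisfies $W-Y-XD$ and $XYD-UVW-\X$. It also satisfies $D-X-UVW\X\Dh$, because $D_i$ is obtained from $X_i$ with fresh noise. As in \cite{sc}, replace $P$ by
\[
Q=P_{XYD}P_{W|Y}P_{UV|XW}P_{\X|UVW}P_{\Dh|\X}.
\]
This has the form \eqref{Q} and preserves the laws of $(Y,W)$ and of $(X,D,U,V,W,\X,\Dh)$. Hence $\Rcal\subseteq\s$.

For general $D_y$, let Eve ignore $D_y$. We obtain a distribution $Q$ as above, which we extend by $P_{D_y|XYD_x}$. By \eqref{suff} and \eqref{Q}, we have $X-D_x-(Y,D_y,W)$, and $(U,V,\Dh)$ is generated from $(X,W)$. So $D_y-D_xW-UV\Dh$, and including $D_y$ leaves \eqref{s3} unchanged. This proves the converse of Theorem \ref{pos}(b).

For Theorem \ref{none}, apply the same construction to the given code with $D=X$. It yields $R_H\ge I(Y;W)$ and $R\ge I(X;UV|W)\ge I(X;\X|W)$, and it preserves the time-averaged law of $(X,\X)$. Eve can play a constant, which gives the bound on $\Pi$.

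\subsection{An Entropy Inequality}\label{sec:red}

We identify a flag sequence with the set $F\subseteq[n]$ of flagged indices.

\begin{proposition}\label{core}
For every $\kappa\ge1$ and $\epsilon>0$, there is $p_0>0$ such that the following holds for all $p<p_0$ and all $n$. Let $B,\Bh\in\{\pm1\}^n$, $F\subseteq[n]$ and $W$ be random, and let $N=\{i:\Bh_i\ne B_i\}$. Suppose that $F$ contains each index independently with probability $p$, that $F\perp(W,B)$, and that
\begin{gather}
\E|N|\le\kappa pn,\label{h1}\\
\E|F\setminus N|+\sum_j\E\big[P(j\in F|W,\Bh)-p\big]_+\le2\kappa p^2n.\label{h2}
\end{gather}
Then $H(B|W)\ge n(\omega(\kappa)-\epsilon)$ bits.
\end{proposition}

We first deduce the converse of Theorem \ref{neg}. If $(1,R,0,-\kappa)\in\Rcal$, then some code has rate at most $R+p^4$, key rate at most $p^4$ and payoff at least $-\kappa-p^4$. Let $O_j=(M_H,M,D^{j-1})$, and let Eve play $1$ exactly when $P(F_j=1|O_j)>p$. With $\Bh=\X^n$, we get
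\begin{multline}
p\,\E|N|+\E|F\setminus N|+\sum_j\E[P(F_j=1|O_j)-p]_+\\
\le(\kappa+p^4)p^2n.\label{pay}
\end{multline}
In both models $F_j$ is a function of $D_j$, so
\[
\sum_jI(F_j;K|O_j)\le I(D^n;K|M_HM)\le np^4 .
\]
By the Pinsker and Cauchy-Schwarz inequalities, replacing $O_j$ by $(O_j,K)$ raises the sum in \eqref{pay} by at most $np^2$. Replacing $(O_j,K)$ by $(M_H,\X^n)$ cannot raise it, by Jensen's inequality and the chain $F_j-(O_j,K)-(M_H,\X^n)$. Also, $F^n\perp(M_H,B^n)$.

For small $p$, Proposition \ref{core} therefore applies with $W=M_H$ and with $\kappa+\epsilon$ in place of $\kappa$. Hence
\begin{align*}
n(R+p^4)&\ge I(B^n;MK|M_H)\\
&\ge H(B^n|M_H)-H(B^n|\X^n)\\
&\ge n\big[\omega(\kappa+\epsilon)-\epsilon-h((\kappa+\epsilon)p)\big].
\end{align*}
Letting $p\to0$ and then $\epsilon\to0$ gives $\liminf_{p\to0}R^*(p,\kappa)\ge\omega(\kappa)$.

The rest of this section proves Proposition \ref{core}. We work in nats and set $\ell=\ln(1/p)$, which we may assume is at least $1$. Fix $L\ge1$ and $t_*\ge3$. Constants in $O(\cdot)$ depend only on $(\kappa,L,t_*)$.

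\subsection{A Lipschitz Estimator}

The entropy of $B$ is half the integral of its minimum mean-square error in Gaussian noise \cite{gsv}. We show that a Lipschitz estimator does almost as well. Let $G$ be a standard Gaussian vector in $\R^n$.

\begin{lemma}\label{lip}
For every distribution $\mu$ on $\{\pm1\}^n$, there is a smooth map $m:\R^n\to[-1,1]^n$ whose Jacobian has operator norm at most $L$, such that for all $b$ in the support of $\mu$,
\[
\frac12\int_0^{t_*}\E\|b-m(tb+\sqrt t\,G)\|^2dt\le\ln\frac1{\mu(b)}+\frac n{2L}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(x)=\ln\sum_b\mu(b)e^{\langle b,x\rangle}$. Its gradient and its Hessian $\Sigma$ are the mean and covariance of a distribution on $\{\pm1\}^n$. So $\Sigma\succeq0$ and $\operatorname{tr}\Sigma=n-\|\nabla\Phi\|^2$. Take the Moreau envelope \cite{moreau}
\[
\Psi(\xi)=\min_x\big\{\Phi(x)+\tfrac L2\|\xi-x\|^2\big\},\qquad m=\nabla\Psi .
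\]
The minimizer solves $\xi=x+\nabla\Phi(x)/L$. It is smooth in $\xi$ by the inverse function theorem, and $m(\xi)=\nabla\Phi(x)$. The Jacobian of $m$ is $\Sigma(I+\Sigma/L)^{-1}$. Its norm is at most $L$, and its trace is $\Delta\Psi\le n-\|m\|^2$.

Let $\psi(t)=\E\Psi(tb+\sqrt t\,G)$. Gaussian integration by parts gives
\[
\psi'(t)=\E\big[\langle b,m\rangle+\tfrac12\Delta\Psi\big]\le n-\tfrac12\E\|b-m\|^2 .
\]
We have $\psi(0)\le\Phi(0)=0$. Since $\Phi(x)\ge\ln\mu(b)+\langle b,x\rangle$, we also have $\Psi(\xi)\ge\ln\mu(b)+\langle b,\xi\rangle-n/(2L)$. Thus $\psi(t_*)\ge\ln\mu(b)+nt_*-n/(2L)$. Integrating the bound on $\psi'$ finishes the proof.
\end{proof}

Apply the lemma to $\mu=P_{B|W}$, so that $m$ depends on $W$. For every $b\in\{\pm1\}^n$, define
\[
\rho_j(b)=\frac12\int_0^{t_*}\E_G\big(b_j-m_j(tb+\sqrt t\,G)\big)^2dt\in[0,2t_*].
\]
Then $\E\sum_j\rho_j(B)\le H(B|W)+n/(2L)$. Since $m$ is bounded and Lipschitz, and $\|\Bh-B\|=2\sqrt{|N|}$,
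\[
\sum_j\rho_j(\Bh)\le\sum_j\rho_j(B)+O\big(\sqrt{n|N|}\big).
\]
Now restrict the sums to $F$. Using $F\perp(W,B)$ for $\rho_j(B)$, and \eqref{h2} for $\rho_j(\Bh)$, we obtain
\begin{multline}\label{upper}
\E\sum_{j\in F}\big[\rho_j(B)+\rho_j(\Bh)\big]\\
\le p\big[2H(B|W)+n/L\big]+O(p^{3/2}n).
\end{multline}

\subsection{Clusters}

Let $\Omega=(W,B,\Bh,F)$ and $v=\Bh-B$. Thus $v_i=-2B_i$ on $N$, and $v_i=0$ elsewhere. Take $t$ uniform on $[0,t_*]$ and $\lambda$ uniform on $[0,1]$, with $t,\lambda,G,\Omega$ independent. Let $J$ be the Jacobian of $m$ at the point
\[
\xi=tB+t\lambda v+\sqrt t\,G .
\]
Each row and each column of $J$ has norm at most $L$. The next lemma says that the estimate of a flagged coordinate is affected almost entirely by its own cluster of reversed signs.

\begin{lemma}\label{clus}
There are disjoint, possibly empty sets $C_j\subseteq N$, $j\in F$, determined by $\Omega$, such that $e_j=\sum_{i\in N\setminus C_j}J_{ji}v_i$ satisfies
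\[
\E\sum_{j\in F}|e_j|=O(pn\,\ell^{-1/8}).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: locating flags costs information.} Let $(t',\lambda',G')$ be an independent copy of $(t,\lambda,G)$, giving $\xi'$ and $J'$. Both $J$ and $J'$ are functions of
\[
\Xi=(W,B,t,\lambda,t',\lambda',\xi,\xi').
\]
The first six entries are jointly independent of $F$. Given $(\Omega,t,\lambda)$, the law of $\xi$ has divergence $t\lambda^2\|v\|^2/2\le2t_*|N|$ from $\mathcal N(tB,tI)$, and likewise for $\xi'$. Hence $I(F;\Xi)\le4t_*\kappa pn$.

Let $A\subseteq[n]$ be any random set, and let $w_1,\ldots,w_n\in[0,1]$ be functions of $(\Xi,A)$. By convexity, $\ln(1+p(e^{\ell w}-1))\le w$ for $w\in[0,1]$. The Donsker-Varadhan inequality then gives
\[
\ell\,\E\sum_{j\in F}w_j\le I(F;\Xi,A)+\E\sum_{j\in[n]}w_j .
\]
Comparison with iid $\mathrm{Bern}(p/(1+p))$ indicators shows that $H(A)\le\ell\,\E|A|+pn$. Therefore
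\begin{equation}\label{hit}
\E\sum_{j\in F}w_j\le\E|A|+\frac1\ell\Big(O(pn)+\E\sum_{j\in[n]}w_j\Big).
\end{equation}

\emph{Step 2: different flags use different coordinates.} The nonnegative matrix $\Gamma_{jj'}=L^{-4}\sum_iJ_{ji}^2(J'_{j'i})^2$ has row and column sums at most $1$. Form $A$ by keeping each element of $F$ independently with probability $1/2$. Set $w_j=1$ for $j\in A$, and $w_j=\sum_{j'\in A}\Gamma_{jj'}$ otherwise. Then $\sum_jw_j\le2|A|$, and
\[
\E\sum_{j\in F}w_j=\E|A|+\frac14\,\E\sum_{j\ne j'\in F}\Gamma_{jj'} .
\]
By \eqref{hit}, the last term is $O(pn/\ell)$. Put $a_{ji}=\E[J_{ji}^2|\Omega]$. Since $J$ and $J'$ are iid given $\Omega$,
\begin{equation}\label{pair}
\E\sum_i\sum_{j\ne j'\in F}a_{ji}a_{j'i}=O(pn/\ell).
\end{equation}

If $F$ is nonempty, place each $i\in N$ in the cluster $C_j$ of a flag $j\in F$ that maximizes $a_{ji}$. Let $r_i$ be the sum of $a_{ji}$ over the other flags. Then
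\[
\sum_{j\ne j'\in F}a_{ji}a_{j'i}\ge\sum_{j\in F}a_{ji}\,r_i\ge r_i^2 .
\]
By \eqref{h1}, \eqref{pair} and the Cauchy-Schwarz inequality,
\begin{equation}\label{small}
\E\sum_{j\in F}\sum_{i\in N\setminus C_j}J_{ji}^2=\E\sum_{i\in N}r_i=O(pn\,\ell^{-1/2}).
\end{equation}

\emph{Step 3: small entries do not accumulate.} We subsample, in the manner of Maurey \cite{maurey}. Let $\tau=\ell^{-1/4}$. This time, form $A$ by keeping each element of $N$ independently with probability $\tau$. Put
\[
s_j=\frac1\tau\sum_{i\in A}J_{ji}v_i,\qquad s_j'=\frac1\tau\sum_{i\in A\setminus C_j}J_{ji}v_i .
\]
The weights $w_j=\min\{1,s_j^2\}$ are functions of $(\Xi,A)$, and $\sum_jw_j\le4L^2|A|/\tau^2$. So \eqref{hit} gives
\[
\E\sum_{j\in F}w_j\le\tau\kappa pn+O\big(pn/(\tau\ell)\big)=O(\tau pn).
\]
Given $(\Omega,J)$, the variable $s_j'$ has mean $e_j$ and variance at most $(4/\tau)\sum_{i\in N\setminus C_j}J_{ji}^2$. By \eqref{small},
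\[
\E\sum_{j\in F}(s_j'-e_j)^2=O(\tau pn).
\]
Also, $s_j=s_j'$ unless $A$ meets $C_j$. Hence
\[
\min\{1,e_j^2\}\le2w_j+2(s_j'-e_j)^2+|A\cap C_j| .
\]
The clusters are disjoint, so summing gives
\begin{equation}\label{trunc}
\E\sum_{j\in F}\min\{1,e_j^2\}=O(\tau pn).
\end{equation}

Finally, $e_j=(Jv)_j-\sum_{i\in C_j}J_{ji}v_i$, so
\begin{equation}\label{sq}
\sum_{j\in F}e_j^2\le2\|Jv\|^2+8L^2\sum_{j\in F}|C_j|\le16L^2|N| .
\end{equation}
Write $|e_j|=\min\{1,|e_j|\}\max\{1,|e_j|\}$. The Cauchy-Schwarz inequality, with \eqref{trunc} and \eqref{sq}, gives $\E\sum_{j\in F}|e_j|=O(\sqrt\tau\,pn)$.
\end{proof}

\subsection{The Cost of One Cluster}

Let $\mmse(t)$ be the minimum mean-square error in estimating a uniform sign in Gaussian noise at signal-to-noise ratio $t$. By \cite{gsv}, $\int_0^\infty\mmse(t)\,dt=2\ln2$.

\begin{lemma}\label{two}
For $j\in F\cap N$ and $c=|C_j|$,
\[
\rho_j(B)+\rho_j(\Bh)\ge\int_0^{t_*}\!\mmse(ct)\,dt-2t_*^2\,\E\big[|e_j|\,\big|\,\Omega\big].
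\]
\end{lemma}

\begin{proof}
Fix $\Omega$ and $t>0$. Write $v=2\sqrt c\,u+v'$, where $v'$ is the restriction of $v$ to $N\setminus C_j$ and $u$ is a unit vector, arbitrary if $c=0$. Let $G^\perp$ be the part of $G$ orthogonal to $u$. Then
\[
\xi=tB+t\lambda v'+xu+\sqrt t\,G^\perp,
\]
where, given $\lambda$, the scalar $x$ is independent of $G^\perp$ and has the density $\gamma_\lambda$ of $\mathcal N(2\sqrt c\,t\lambda,t)$. Let $\phi_\lambda(x)$ be the average of $m_j(\xi)$ over $G^\perp$. Differentiating in $\lambda$ at fixed $x$ gives
\begin{equation}\label{der}
\int|\partial_\lambda\phi_\lambda|\,\gamma_\lambda\,dx\le t\,\E_G|e_j| .
\end{equation}

Let $q=\gamma_0\gamma_1/(\gamma_0+\gamma_1)$, so that $\int2q\,dx=\mmse(ct)$. By Jensen's inequality, the mean-square errors of $m_j$ for $B$ and for $\Bh$ sum to at least
\begin{align*}
&\int\big[(B_j-\phi_0)^2\gamma_0+(\Bh_j-\phi_1)^2\gamma_1\big]dx\\
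&\qquad\ge\int\big(2-|\phi_1-\phi_0|\big)^2q\,dx\\
&\qquad\ge2\mmse(ct)-4\int|\phi_1-\phi_0|\,q\,dx .
\end{align*}
The first inequality uses Cauchy-Schwarz and $|B_j-\Bh_j|=2$. Since $\gamma_\lambda(x)$ is log-concave in $\lambda$, we have $q\le\min\{\gamma_0,\gamma_1\}\le\gamma_\lambda$. By \eqref{der}, the last integral is therefore at most $t\int_0^1\E_G|e_j|\,d\lambda$. Integrate over $t$ and divide by two.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Let $k=\lfloor\kappa\rfloor$, and put
\[
g(c)=\frac{2k+1-c}{k(k+1)},\qquad\alpha=\int_0^{t_*}\mmse(t)\,dt .
\]
For every \emph{integer} $c\ge1$,
\[
\frac1c-g(c)=\frac{(c-k)(c-k-1)}{ck(k+1)}\ge0 ,
\]
so $\int_0^{t_*}\mmse(ct)\,dt\ge\alpha/c\ge\alpha g(c)$. For $c=0$, the integral equals $t_*\ge3\ge\alpha g(0)$. By disjointness, \eqref{h1} and \eqref{h2},
\begin{align*}
\E\sum_{j\in F\cap N}g(|C_j|)&\ge\frac{(2k+1)\E|F\cap N|-\E|N|}{k(k+1)}\\
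&\ge pn\big(\omega(\kappa)-3\kappa p\big).
\end{align*}
Sum Lemma \ref{two} over $j\in F\cap N$, take expectations, and apply Lemma \ref{clus} and \eqref{upper}. After division by $pn$,
\[
\frac2nH(B|W)+\frac1L\ge\alpha\,\omega(\kappa)-O(\ell^{-1/8}).
\]
Since $\alpha\to2\ln2$ as $t_*\to\infty$, it suffices to choose $L$ and $t_*$ large, and then $p_0$ small. None of these choices depends on $n$.
\end{proof}

\section{Achievability}

\subsection{Likelihood Encoder}

We prove Theorem \ref{pos}(a) from two known results.
\begin{itemize}
\item \emph{Soft covering} \cite{dcs}. Draw $2^{nR_H}$ codewords iid from $Q_W$, with $R_H>I(Y;W)$. Pass a uniformly chosen codeword through the memoryless channel $Q_{Y|W}$. The expected total variation between the output law and $\prod P_Y$ tends to zero.
\item \emph{No helper} \cite[Theorem 1]{rdss}. Without Helen, for any $P_{D|X}$ and $P_{\Dh|\X}$, the region is given by \eqref{s2}--\eqref{Q} with $W=\es$.
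\end{itemize}

Fix $Q$ as in \eqref{Q}. Choose codebooks $w^n(\cdot)$ for which the total variation vanishes and the type of a uniformly chosen codeword tends to $Q_W$ in probability. Let $\bar P$ be the law in which $M_H$ is uniform and $(X^n,Y^n,D^n)$ is the output of $Q_{XYD|W}$ on $w^n(M_H)$. As in \cite{sc}, Helen uses $\bar P_{M_H|Y^n}$. The true law is within $o(1)$ of $\bar P$ in total variation. We may therefore compute payoffs under $\bar P$, uniformly over Eve's strategies.

For each $w$, take a helperless code for the source $Q_{X|W=w}$ and the disclosure channels $Q_{D|X,W=w}$ and $P_{\Dh|\X}$. Choose it within $\epsilon$ of \eqref{s2}--\eqref{s4} conditioned on $W=w$. Alice and Bob cut the indices with $w_i(M_H)=w$, in time order, into blocks. They apply this code to each block with fresh key. Leftover indices and atypical codewords cost $o(1)$ in payoff.

Under $\bar P$, the blocks are independent given $M_H$, so observations of other blocks do not help Eve. Averaging over $w$ and letting $\epsilon\to0$ proves $\s\subseteq\Rcal$.

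\subsection{Hashing at the Helper}

We use privacy amplification \cite{bennett} in the following form. If $\varphi$ is a uniformly random function into $[a]$, independent of $(Y',O)$, then for every $\delta>0$,
\begin{multline}\label{hash}
\E_\varphi\tv{P_{\varphi(Y'),O}-\mathrm{Unif}\times P_O}\\
\le P\big[P(Y'|O)>\delta/a\big]+\sqrt\delta .
\end{multline}
Indeed, once the atoms larger than $\delta/a$ are removed, the conditional mass of each bin has variance at most $\delta/a^2$.

\begin{proof}[Proof of Theorem \ref{pos}(c)]
Let $\x\in\mathcal X$, let $z$ range over the subsets of $\mathcal X$, and set
\[
\pi=-1\{\x\ne x\}-1\{x\in z\}+P_X(z).
\]
Against Eve's best response to a view $O$, the payoff is $-P(\X\ne X)-\E\tv{P_{X|O}-P_X}$. In \eqref{s4}, $\Pi\to0$ therefore forces $H(X|\X)\to0$ and $H(X|W)\to H(X)$. So every point of $\s$ with $\Pi=0$ has $R\ge H(X)$.

Choose $r$ with $H(Y|X)<r<H(Y|D)$. Helen sends $M_H=\varphi(Y^n)\in[2^{nr}]$. We have $P(y^n|d^n,x_i)\le\prod_{j\ne i}P(y_j|d_j)$. By the law of large numbers, the left side of \eqref{hash} with $O=(D^n,X_i)$ tends to zero uniformly in $i$. Hence some $\varphi$ satisfies $H(M_H)=nr-o(n)$ and
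\[
\frac1n\sum_i\E\tv{P_{X_i|M_H,D^{i-1}}-P_X}\to0 .
\]
Put $R=H(X)-r+H(Y|X)<H(X)$. Then
\begin{align*}
H(X^n|M_H)&=nH(X)-H(M_H)+H(M_H|X^n)\\
&\le nR+o(n).
\end{align*}
Repeat this over many independent blocks. Alice compresses her source losslessly given Helen's messages, and encrypts the result with a one-time pad. This shows that $(r,R,R,0)\in\Rcal\setminus\s$.
\end{proof}

\begin{proof}[Achievability in Theorem \ref{none}]
Helen covers $Y^n$ by $W^n$, and Alice covers $X^n$ by $\X^n$ conditionally on $W^n$. At rates above those stated, the joint type of $(X^n,\X^n)$ tends to $Q_{X\X}$ in probability \cite{haim,nit}. We hide this code with a secret cyclic shift $\sigma$, uniform on $\mathbb Z_n$, adapting \cite[Proposition 1]{rdss}.

If $X\perp Y$, we may take $W=\es$, and Alice picks $\sigma$. Otherwise Helen and Alice agree on $\sigma$ using $\lceil\sqrt n\rceil$ extra source letters, as in \cite{ac}. Helen announces a Slepian-Wolf index of these letters at a rate strictly between $H(Y|X)$ and $H(Y)$. Alice decodes them, and both hash them into $\mathbb Z_n$. By \eqref{hash}, the result is uniform and independent of the index, up to vanishing total variation. In either case, Alice sends $\sigma$ to Bob under a one-time pad. All of this costs vanishing rate.

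The code is applied to the shifted sources, and Bob undoes the shift. Up to vanishing total variation, $\sigma$ is independent of the messages and the shifted sequences taken together. Given all of these, the law of $(X_i,\X_i)$ is the joint type. So the payoff tends to $\min_z\E_Q\,\pi(X,\X,z)$.
\end{proof}

\subsection{Repetition}\label{sec:rep}

It remains to achieve $\omega(\kappa)$ in Theorem \ref{neg}. We use no key and work in independent blocks of length $k$. Let $\theta=-1$ if the block contains a flag, and $\theta=1$ otherwise.

Helen sends the products $B_iB_k$ for $i<k$. In Model II she also sends $B_kS_k$, from which Alice recovers $B_k$. Alice sends the single sign $\theta B_k$, and Bob outputs $\X_i=\theta B_i$. Every flagged sign is reversed, and $P(\X_i\ne B_i)\le kp$. Hence $\E d_p\le k$.

In Model I, the messages are uniform and independent of $F^k$. In Model II, they are uniform and independent of $(F^k,S^{k-1})$, and $S_k$ is disclosed only after the block ends. Bob's actions are functions of the messages. So Eve's view at time $i$ is independent of $F_i$, and the last term of \eqref{pip} has mean zero.

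Thus $(1,1/k,0,-k)\in\Rcal$. Time-sharing between $k$ and $k+1$ gives $R^*(p,\kappa)\le\omega(\kappa)$ for every $p$. This completes the proof of Theorem \ref{neg}.

\section{Extensions}

\subsection{Source Coding without an Adversary}

Take the sources of Model I, and remove Eve and the key. Bob must achieve distortion $\E d_p\le\kappa$. A second decoder sees $(M_H,M)$ and the side information $F^n$, and must reproduce $B^n$ with vanishing Hamming distortion. Let $R^\circ(p,\kappa)$ be the least $R$ such that the rates $(R_H,R)=(1-R,R)$ and these distortions lie in the closed rate-distortion region.

\begin{corollary}
Whether or not Alice hears $M_H$, we have $\lim_{p\to0}R^\circ(p,\kappa)=\omega(\kappa)$ for all $\kappa\ge1$. Hence this rate-distortion problem has no single-letter characterization.
\end{corollary}

\begin{proof}
The code of Section \ref{sec:rep} has rates $(1-1/k,1/k)$, and Alice does not use $M_H$. The second decoder computes $\theta$ and recovers $B^k$. Time-sharing gives $R^\circ\le\omega$.

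Conversely, consider a code with sum rate at most $1+\delta$ and distortions at most $\kappa+\delta$ and $\delta$, where $\delta+h(\delta)\le p^4$. Then $I(B^n;M_HM|F^n)\ge n(1-h(\delta))$, so
\[
\sum_jI(F_j;M_HM)\le I(F^n;M_HM)\le np^4 .
\]
Pinsker's inequality and the bound on $\E d_p$ give \eqref{h1} and \eqref{h2}, with $W=M_H$ and with $\kappa+\epsilon$ in place of $\kappa$. We conclude as in Section \ref{sec:red} and in the proof of Corollary \ref{nosl}.
\end{proof}

\subsection{Remaining Cases}

Corollary \ref{nosl} excludes a formula for the general problem, but two subclasses are not settled here. The first has $D=\es$ and $\Dh=\X$, so that only Bob's actions are disclosed. The second has $D=(X,Y)$ and a payoff that depends on $y$. It contains the single-decoder problem with general distortion $d(x,y,\x)$ \cite{kaspi,haim}. We also do not determine $R^*(p,\kappa)$ at fixed $p>0$.

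\end{document}
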